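\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\title{Free-by-cyclic groups from a product of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Call a group \emph{locally free} when all of its finitely generated
subgroups are free. Leary, Niblo and Wise \cite{lnw} showed that a
non-free, locally free group can lie inside a group $F_n\rtimes\mathbb Z$.
They gave an example with $n=3$ and word-hyperbolic examples with larger
$n$, and proved that none of these is subgroup separable. We give a short
proof of this theorem using a single family of one-relator groups, which
has word-hyperbolic members for every $n\geq 3$. One commutator identity
yields both the free-by-cyclic structure and the locally free subgroup,
and the small cancellation condition is visible in the relator.

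The plan of finding a small cancellation group that is both free-by-cyclic
and a strictly ascending HNN extension comes from \cite{lnw}, as does the
deduction of the two subgroup properties. The hyperbolic examples there
are shown to be free-by-cyclic by Bestvina--Brady Morse theory. We need
only a change of generators, of the kind used in \cite{lnw} for the
non-hyperbolic example. This is the rewriting of Magnus and Moldavanskii
\cite{mol}, which also underlies Brown's criterion \cite{bro}. The closest
later example is due to Button \cite[Section~3]{but}, who applies that
criterion to a relator of length 116, with pieces checked by hand and by
computer. A hyperbolic example with $n=3$ arises in the train track theory
of Dowdall, Kapovich and Leininger \cite{dkl}. Our contribution is a
relator for which each verification takes a few lines.

We write $F_n$ for the free group of rank $n$, and set $\bar g=g^{-1}$,
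$g^h=\bar hgh$ and $[g,h]=\bar g\bar hgh$. In the free group on $x$ and
$t$, put $x_i=x^{t^i}$ and $t_i=t^{x^i}$ for $i\in\mathbb Z$. Bracketing
the word $\bar t\,\bar x^i\,t\,x^i$ in two ways gives
\begin{equation}\label{id}
\bar x_1^{\,i}\,x_0^{\,i}\;=\;[t,x^i]\;=\;\bar t_0\,t_i .
\end{equation}
For $n\geq 3$ and $m\geq 2$, define
$$G=G_{n,m}=\langle\, x,t : x_{n-1}=x_{-1}C\,\rangle,
\qquad\text{where}\quad C=[t,x^2]\,[t,x^3]\cdots[t,x^m].$$

\begin{proposition}
The group $G$ has the form $F_n\rtimes\mathbb Z$, and it has a locally
free subgroup that is not free.
\end{proposition}

\begin{proof}
By the left side of (\ref{id}), $C$ is a word in $x_0$ and $x_1$. Taking
$t$ and $x_{-1},x_0,\dots,x_{n-2}$ as generators, we therefore have
$$G=\langle\, x_{-1},\dots,x_{n-2},\,t :
x_{-1}^{\,t}=x_0,\ \dots,\ x_{n-3}^{\,t}=x_{n-2},\
x_{n-2}^{\,t}=x_{-1}C\,\rangle .$$
The right-hand sides $x_0,\dots,x_{n-2},\,x_{-1}C$ form a basis of the
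free group on $x_{-1},\dots,x_{n-2}$, because $C$ does not involve
$x_{-1}$. Hence $G\cong F_n\rtimes\mathbb Z$.

Now exchange the roles of $x$ and $t$. We have
$\bar x_{n-1}x_{-1}=\bar t^{\,n-1}(\bar x\,t^n x)\,\bar t$, so by the right
side of (\ref{id}) the relator $R=\bar x_{n-1}x_{-1}C$ is
\begin{equation}\label{rel}
R=\bar t_0^{\,n-1}\,t_1^{\,n}\,\bar t_0\cdot
(\bar t_0t_2)(\bar t_0t_3)\cdots(\bar t_0t_m).
\end{equation}
Thus $R=u\,t_m$, where $u$ is a reduced word in $t_0,\dots,t_{m-1}$, of
length greater than one, that begins and ends with $\bar t_0$. Taking $x$
and $t_0,\dots,t_{m-1}$ as generators gives
$$G=\langle\, t_0,\dots,t_{m-1},\,x :
t_0^{\,x}=t_1,\ \dots,\ t_{m-2}^{\,x}=t_{m-1},\
t_{m-1}^{\,x}=\bar u\,\rangle .$$
Let $L$ be the free group on $t_0,\dots,t_{m-1}$, and let $\phi$ be the
endomorphism of $L$ that sends these letters to
$t_1,\dots,t_{m-1},\bar u$ respectively. Since $u$ begins and ends with
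$\bar t_0$, no cancellation occurs when $\phi$ is applied to a reduced
word. So $\phi$ never decreases length, and is injective. Its image omits
$t_0$, since no word of length one is sent to $t_0$. The last presentation
is therefore an HNN extension of $L$. The base of an HNN extension embeds
in it \cite[Theorem~IV.2.1]{ls}, so $L$ is a subgroup of $G$, with
\begin{equation}\label{asc}
L^x=\phi(L)\subsetneq L .
\end{equation}

Let $K$ be the union of the chain
$L\subsetneq L^{\bar x}\subsetneq L^{\bar x^2}\subsetneq\cdots$ of free
groups of rank $m$. Each finite subset of $K$ lies in one term of the
chain, so $K$ is locally free and is not finitely generated. If $K$ were
free, it would have infinite rank and would map onto $\mathbb Z^{m+1}$.
Some term of the chain would then map onto $\mathbb Z^{m+1}$ as well,
which is impossible for a group with $m$ generators.
\end{proof}

For hyperbolicity we quote one theorem (see \cite{str}). Given a
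cyclically reduced word $R$, a \emph{piece} is a common initial segment of
two distinct words that are cyclic permutations of $R$ or of $\bar R$. If
every piece has length less than $|R|/6$, which is the condition
$C'(1/6)$, then $\langle x,t:R\rangle$ is word-hyperbolic. Securing this
condition by means of increasing exponents is a familiar device, used in
\cite{rips} and \cite{lnw}.

\begin{proposition}
If $m\geq\max(n,17)$, then $G$ is word-hyperbolic.
\end{proposition}

\begin{proof}
Written in $x$ and $t$, the relator (\ref{rel}) is the cyclically reduced
word
$$R=\prod_{i=1}^m \bar t^{\,p_i}\,\bar x^i\,t^{q_i}\,x^i ,$$
where $p_1=n-1$, $q_1=n$, $p_2=2$, and all other $p_i$ and $q_i$ are $1$.
Call a maximal power of one generator in a word a \emph{syllable}. Every
syllable of $R$ has length at most $m$. The $x$-syllables of the cyclic
words $R$ and $\bar R$, each taken with its two neighbouring letters, are
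$$\bar t\,\bar x^i\,t,\quad t\,x^i\,\bar t\quad\text{in }R,
\qquad\qquad
\bar t\,x^i\,t,\quad t\,\bar x^i\,\bar t\quad\text{in }\bar R
\qquad(1\leq i\leq m).$$
These $4m$ words are distinct, so each occurs in just one place, and no
piece contains any of them. Hence a piece has no $x$-syllable in its
interior. It therefore has at most three syllables, and length at most
$3m$. Counting only the letters $x^{\pm1}$ shows that
$|R|>m(m+1)\geq 18m$, so $C'(1/6)$ holds.
\end{proof}

For instance, $G_{3,17}$ is the mapping torus of the automorphism
$$a\mapsto b,\qquad b\mapsto c,\qquad
c\mapsto a\,\bar c^{\,2}b^2\,\bar c^{\,3}b^3\cdots\bar c^{\,17}b^{17}$$
of $F_3$. The rank cannot be lowered to two in a hyperbolic example. By a
theorem of Nielsen, an automorphism of $F_2$ sends the commutator of a
basis to a conjugate of itself or its inverse, so every
$F_2\rtimes\mathbb Z$ contains $\mathbb Z^2$.

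A group is \emph{subgroup separable} if, whenever an element lies outside
a finitely generated subgroup, it still does so in some finite quotient.
The first free-by-cyclic group without this property was found by Burns,
Karrass and Solitar \cite{bks}, and further examples are given in
\cite{kud}. For our groups the failure follows from (\ref{asc}) by the
argument used in \cite{lnw}, which goes back to Blass and Neumann
\cite{bn}.

\begin{proposition}
The group $G$ is not subgroup separable.
\end{proposition}

\begin{proof}
In a finite quotient of $G$, the image of $L^x$ is both contained in and
conjugate to the image of $L$, so the two images coincide. Thus no finite
quotient separates the element $t_0\in L\setminus L^x$ from the finitely
generated subgroup $L^x$.
\end{proof}

\end{document}
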